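\documentclass[a4paper,USenglish,cleveref,autoref,numberwithinsect]{lipics-v2019}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\title{The stochastic minimum query problem: hardness and an approximation scheme}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers
\hideLIPIcs

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\core}{\texttt{core}}
\newcommand{\back}{\operatorname{back}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\maketitle

\begin{abstract}
We study how to identify the smallest of $n$ independent random weights, possibly up to an additive tolerance, when each weight can be revealed at a cost. The goal is an adaptive query policy of minimum expected cost. Chaplick, Halld\'orsson, de Lima and Tonoyan left the complexity of this problem open. For general costs, the best known approximation ratios were about $1.45$ for open intervals without tolerance, and $7.47$ for discrete distributions with tolerance.

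We determine its approximability. The problem is strongly NP-hard, even with unit costs and no tolerance, and it has a polynomial time approximation scheme for all distributions, costs and tolerances. The scheme extends to minimum weight bases of uniform and binary matroids of bounded rank or corank. This includes the $k$ smallest elements of a list, for fixed $k$, and minimum spanning trees of cacti. The scheme rests on an extension to approximate bases of the blue and red rules of Merino and Soto.
\end{abstract}

\section{Introduction}

We study one of the oldest problems in explorable uncertainty, finding a smallest element of a list, when the unknown values are random. Each element $e$ has a weight $W_e$ that is drawn independently from a known distribution and lies between known limits $L_e$ and $U_e$. Paying $c_e$ reveals this weight. A policy queries one element at a time. It may stop as soon as it can name an element, queried or not, whose weight is guaranteed to be within a tolerance $\delta\ge0$ of the minimum. The \emph{Stochastic Minimum Query Problem} asks for a policy of least expected cost. We treat it as the rank one case of the same question for minimum weight bases of a matroid.

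\begin{table}[h]
\centering
\begin{tabular}{c|ccc}
$(x,y)$ & start with $e_0$ & start with $e_1$ & start with $e_2$\\\hline
$(0.05,\,0.9)$ & $\mathbf{2.56}$ & $2.76$ & $2.725$\\
$(0.2,\,0.5)$ & $2.44$ & $\mathbf{2.4}$ & $2.5$\\
$(0.05,\,0.5)$ & $2.56$ & $2.475$ & $\mathbf{2.425}$
\end{tabular}
\caption{Best expected cost for each choice of the first query.}\label{tab:example}
\end{table}

For an example, take $\delta=0$ and three elements $e_0,e_1,e_2$ of unit cost, known to lie in $(0,3)$, $(1,5)$ and $(2,5)$. The weight of $e_0$ is $0.5$ with probability $1/5$ and $2.5$ otherwise. The weight of $e_1$ is $1.5$ with probability $x$, that of $e_2$ is $2.5$ with probability $y$, and otherwise each of them weighs $4$. Querying $e_0$ may settle the instance at once, but it is unnecessary when both other weights are $4$. A low weight on $e_1$ saves the query to $e_2$. A low weight on $e_2$ tells us that $e_0$ must be queried, which may in turn save the query to $e_1$. Table~\ref{tab:example} shows that any of the three elements can be the best first query.

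\paragraph*{Paper outline and results}
Section~\ref{sec:prelim} defines the model. In Section~\ref{sec:colors} we extend the blue and red rules of Merino and Soto~\cite{MerinoS19} to positive tolerance. We deduce that the right to stop depends only on a short summary of the revealed weights. In Section~\ref{sec:hard} we prove that the Stochastic Minimum Query Problem is strongly NP-hard and has no fully polynomial approximation scheme unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:hard}). This answers the question left open by Chaplick et al.~\cite{ChaplickHLT21}. Section~\ref{sec:scheme} contains the main result, a polynomial time approximation scheme for matroids with bounded rank and a bounded number of classes of interchangeable elements (Theorem~\ref{thm:main}). It lowers the ratios $1.45$ of~\cite{ChaplickHLT21} and $4$, $5.83$ and $7.47$ of~\cite{AlThaniN25} to $1+\eps$. We close that section with special cases, and show that with positive tolerance no such scheme exists for general graphs unless $\mathrm P=\mathrm{NP}$. Section~\ref{sec:impl} gives the dynamic program that the scheme uses. The exponent of the running time grows very quickly with $1/\eps$, so the scheme is not meant for practical use.

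\paragraph*{Related Work}
Work on queries under uncertainty differs in what the algorithm knows and in what it is compared with.

\subparagraph*{Stochastic}
This is our setting. Chaplick et al.~\cite{ChaplickHLT21} consider open intervals and $\delta=0$. They compute an optimal policy for sorting in polynomial time. For the minimum they give evidence of hardness, but no proof, and an approximation ratio of about $1.45$. Bampis et al.~\cite{BampisDELMS21} obtain $4/3$ for unit costs. Their benchmark is the expected cost of the cheapest certificate, and against it $4/3$ is tight. An approximation scheme therefore has to be compared with the optimal policy itself.

Al-Thani and Nagarajan~\cite{AlThaniN25} introduce the tolerance and allow weights to equal their limits. They consider both identifying an approximate minimizer and determining the approximate minimum value. Their ratios are $4$ for both tasks under unit costs, and $7.47$ and $5.83$, respectively, under general costs. Diwan et al.~\cite{DiwanHKS26} study minimum spanning trees with random weights in $\{0,1\}$. They show that the optimal expected cost is \#P-hard to compute, and they give a constant ratio for simple planar graphs. Our hardness proof uses many distinct weights and concerns identification. It says nothing about binary weights or about the value task.

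\subparagraph*{Adversarial online and verification}
Kahan~\cite{Kahan91} initiated the competitive analysis of query algorithms for the minimum and related problems. For spanning trees and matroid bases with open intervals, the best deterministic competitive ratio is $2$~\cite{ErlebachHKMR08,ErlebachHK16}, and randomization helps~\cite{MegowMS17}. If the answers to all queries are known in advance, a cheapest certificate of a minimum weight basis can be found in polynomial time~\cite{DiwanHMS26}.

\subparagraph*{Non-adaptive}
Merino and Soto~\cite{MerinoS19} find a cheapest set of simultaneous queries that identifies a minimum weight basis whatever the answers are. Their key idea is to replace the search for a basis with a local test on each uncertain element: it must be blue or red, and its color depends only on which weights fall below or above its limits. We use this test to compress the state of an adaptive policy. Our hardness proof also borrows their separation of a feasible query into a forced core and a remainder that is open to choice.

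\subparagraph*{Further related work}
The scheme combines the compression with three known tools. Cutting time at randomly shifted, widely spaced points is due to Sitters~\cite{Sitters14}; see~\cite{NielsenRS25} for a related scheme in non-adaptive function evaluation. Grouping the steps of an adaptive policy into few blocks goes back to Bhalgat, Goel and Khanna~\cite{BhalgatGK11}; see also~\cite{FuLX18}. Trimming the states of a dynamic program is classical~\cite{IbarraK75,Woeginger00}. Our notion of an approximate basis is that of Chen, Gupta and Li~\cite{ChenGL16}.

\section{Preliminaries. Certified bases.}\label{sec:prelim}

We follow the matroid terminology of Oxley~\cite{Oxley}. We write $X+e$ and $X-e$ for adding and removing an element, and $z^+$ for $\max\{z,0\}$. A reader interested only in the minimum can take $\M$ to be the uniform matroid of rank one, whose bases are the singletons.

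\begin{definition}[Instance]
An instance consists of a matroid $\M$ on a set $E$, a tolerance $\delta\ge0$ and, for each $e\in E$, a cost $c_e\ge 0$, limits $L_e\le U_e$ and a random weight $W_e\in[L_e,U_e]$. The weights are independent.
\end{definition}

The limits may or may not be attained with positive probability. The definition thus covers both the open intervals of~\cite{ChaplickHLT21} and the discrete distributions of~\cite{AlThaniN25}.

\begin{definition}[States and certified bases]
A \emph{state} is a set $Q\subseteq E$ of queried elements together with their weights. We put $L^Q_e=U^Q_e=W_e$ for $e\in Q$, and $L^Q_e=L_e$, $U^Q_e=U_e$ otherwise. An \emph{exchange pair} of a basis $T$ is a pair $(g,f)$ with $g\in T$ and $f\notin T$ such that $T-g+f$ is a basis. The basis $T$ is \emph{certified} if
\[
U^Q_g\le L^Q_f+\delta\qquad\text{for every exchange pair $(g,f)$ of $T$.}
\]
The state is \emph{feasible} if some basis is certified.
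\end{definition}

A basis has minimum weight exactly when no exchange improves it. So for $\delta=0$, a certified basis is one that has minimum weight whatever the unqueried weights are. Such a basis is called \emph{uniformly optimal} in~\cite{MerinoS19}. For $\delta>0$, the same holds after lowering the weights of its elements by $\delta$. Further queries keep a certified basis certified, and every state with $Q=E$ is feasible.

A \emph{policy} chooses each query based on the earlier answers and stops in a feasible state. We denote by $\OPT$ the least expected value of $c(Q)=\sum_{e\in Q}c_e$ at the end of a policy. Randomization cannot lower it, since we may fix the best random seed. An algorithm \emph{implements} a policy if it computes each query and, at the end, a certified basis.

\begin{definition}[Marks and cells]
The \emph{marks} of an instance are the numbers in $\Theta=\{L_e,\ L_e+\delta,\ U_e-\delta,\ U_e: e\in E\}$. The \emph{cells} are the points of $\Theta$ and the maximal open intervals of $\mathbb R\setminus\Theta$.
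\end{definition}

\begin{definition}[Classes]
A partition of $E$ is a partition into \emph{classes} if the independence of a set depends only on how many elements it has in each part.
\end{definition}

A uniform matroid needs one class. A binary matroid of rank $r$ needs at most $2^r$, one for each vector of a representation. Exchanging two elements of the same class is an automorphism of $\M$.

\begin{remark}
Our algorithms receive an independence oracle, a partition into classes, the numbers $\delta,c_e,L_e,U_e$, and the probability that each weight lies in each cell. All numbers are rational and written in binary. Nothing else about the distributions is used.
\end{remark}

\begin{remark}\label{rem:dual}
Replace $\M$ by its dual, $W_e$ by $-W_e$, and the limits by $-U_e$ and $-L_e$. A pair $(g,f)$ is an exchange pair of $T$ if and only if $(f,g)$ is an exchange pair of $E\setminus T$ in the dual. Hence the feasible states do not change, and neither do the classes. Our results for bounded rank therefore also hold for bounded corank.
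\end{remark}

We need the following result. It combines the span characterization of colors and the existence theorem from Section~3 of~\cite{MerinoS19}.

\begin{theorem}[Merino and Soto]\label{thm:ms}
Suppose that each element $e$ of a matroid may take any weight in an interval $[\ell_e,u_e]$. Call $e$ \emph{blue} if $e\notin\spn\{f\ne e:\ell_f<u_e\}$, and \emph{red} if $e\in\spn\{f\ne e:u_f\le\ell_e\}$. A uniformly optimal basis exists if and only if every element with $\ell_e<u_e$ is blue or red.
\end{theorem}

\section{Blue and red rules with tolerance}\label{sec:colors}

With positive tolerance, the definition of a certified basis compares revealed weights with each other at distance $\delta$. It appears that a policy has to remember them exactly. We show that it does not.

Given a state, call $e$ \emph{wide} if $U^Q_e-\delta>L^Q_e$ and \emph{narrow} otherwise. Queried elements are narrow. The next lemma removes the tolerance by letting us choose the weights of the narrow elements.

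\begin{lemma}\label{lem:tolerance}
A state is feasible if and only if there are numbers $x_e\in[U^Q_e-\delta,L^Q_e]$, one for each narrow element, with the following property. If each narrow element gets the interval $[x_e,x_e]$ and each wide element gets the interval $[L_e,U_e-\delta]$, then every wide element is blue or red.
\end{lemma}
\begin{proof}
Write $[\ell_e,u_e]$ for these intervals. By Theorem~\ref{thm:ms}, the property says that some basis $T$ satisfies $u_g\le\ell_f$ for all of its exchange pairs $(g,f)$. For every choice of $x$ we have $u_e\ge U^Q_e-\delta$ and $\ell_e\le L^Q_e$, so such a basis is certified.

Conversely, let $T$ be certified. For narrow $e$, take $x_e=U^Q_e-\delta$ if $e\in T$ and $x_e=L^Q_e$ otherwise. Then $u_g=U^Q_g-\delta\le L^Q_f=\ell_f$ for every exchange pair $(g,f)$ of $T$.
\end{proof}

\begin{definition}[Labels and summaries]
Let $\M$ have rank at most $r$. In a state, the \emph{label} of an unqueried element consists of its class and its two limits. The label of a queried element consists of its class and the cell of its weight. The \emph{summary} of a set records, for each label, how many of its elements carry that label, truncated at $r+1$. The summary of the state is the summary of $E$.
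\end{definition}

The summary of a disjoint union is determined by the summaries of its parts. If there are $t$ classes and the limits take $K$ distinct values, then there are at most $6K+1$ cells and at most $t(K^2+6K+1)$ labels.

\begin{theorem}\label{thm:summary}
Two states with the same summary are both feasible or both infeasible.
\end{theorem}
\begin{proof}
We first show that moving a revealed weight within its cell does not affect feasibility. Let $\Lambda=\{L_e,\ U_e-\delta:e\in E\}$. The intervals of the wide elements in Lemma~\ref{lem:tolerance} have their endpoints in $\Lambda$. The colors of the wide elements therefore depend on each $x_f$ only through its comparisons with the points of $\Lambda$.

The reals that compare with $\Lambda$ in one given way form a set $Z$, which is either a point of $\Lambda$ or an open interval with endpoints in $\Lambda\cup\{\pm\infty\}$. A queried element $f$ can choose $x_f\in Z$ if and only if $W_f\in Z+[0,\delta]$. This set is an interval whose finite endpoints lie in $\Lambda\cup(\Lambda+\delta)=\Theta$, so it is a union of cells. The claim follows.

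We may thus replace each revealed weight by a fixed representative of its cell. After this, $L^Q_e$ and $U^Q_e$ are determined by the label of $e$. Let $T$ be certified in the first state. Since $|T|\le r$, we can pick a set $T'$ that carries the same multiset of labels in the second state. It has as many elements as $T$ in each class, so it is a basis.

Because the counts are truncated at $r+1>|T|$, every label that occurs outside $T'$ in the second state also occurs outside $T$ in the first. Given an exchange pair $(g',f')$ of $T'$, choose $g\in T$ and $f\notin T$ with the same labels as $g'$ and $f'$. Counting by classes shows that $(g,f)$ is an exchange pair of $T$. It satisfies the required inequality, and hence so does $(g',f')$.
\end{proof}

\begin{remark}\label{rem:test}
The proof also gives a test. To decide feasibility from a summary, we try every multiset of at most $r$ labels as $T$ and check its exchange pairs label by label.
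\end{remark}

\section{The core and the hardness of ordering queries}\label{sec:hard}

In this section $\M$ is the uniform matroid of rank one, all costs are $1$, and $\delta=0$.

\begin{theorem}\label{thm:hard}
Computing $\OPT$ is strongly NP-hard. Unless $\mathrm P=\mathrm{NP}$, no deterministic algorithm implements a policy of expected cost at most $(1+\eps)\OPT$ in time polynomial in the input size and $1/\eps$. Both statements hold when no weight ever equals one of its limits, and also when every limit has positive probability.
\end{theorem}

For a realization of the weights, let $\core$ be the set of elements $e$ such that querying $E-e$ gives an infeasible state. This is the analogue, for a single realization, of the core in~\cite{MerinoS19}; its elements are called mandatory in~\cite{BampisDELMS21}. Every policy queries the whole core. The \emph{waste} of a policy is the expected number of queries it makes outside the core. Its expected cost is $\E|\core|$ plus its waste. Directly from the definition of a certified basis,
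\begin{equation}\label{eq:core}
e\in\core\iff L_e<\min_{f\ne e}W_f<U_e .
\end{equation}

We reduce from the feedback arc set problem, which is NP-hard~\cite{Karp72}. Given a digraph on $\{1,\dots,n\}$, it asks for an order $\pi$ of the vertices that minimizes the number $\back(\pi)$ of arcs whose head precedes their tail. By subdividing arcs, we may assume that there are no loops and that each pair of vertices is joined by at most one arc. For $j<i$, let $x_{ji}$ be $1$ if $j\to i$ is an arc, $-1$ if $i\to j$ is an arc, and $0$ otherwise. Put
\[
\alpha=\frac1{4n},\qquad \lambda=\frac1{128n^7},\qquad h_j=8n\lambda j,\qquad
p_{ji}=\frac{\lambda\,(2(i-j)+x_{ji})}{1-\alpha}\quad(j<i).
\]
Then $0<p_{j,j+1}\le p_{j,j+2}\le\dots\le p_{jn}<h_j$. Moreover, $\sigma:=\sum_jh_j\le8n^3\lambda=1/(16n^4)$.

The instance has elements $0,1,\dots,n$, with $L_i=i$ for all $i$, $U_0=n+1$, and $U_i=n+2$ for $i\ge1$. The weight $W_0$ is $\frac12$ with probability $\alpha$ and $n+\frac12$ otherwise. For $j\ge1$, the weight $W_j$ takes values in $\{j+\frac12,\dots,n+\frac32\}$, with
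\[
\Pr[W_j\le i]=p_{ji}\quad(j<i\le n),\qquad \Pr[W_j<n+1]=h_j .
\]
To make every limit attained, move the smallest value of each $W_e$ to $L_e$ and the largest to $U_e$. The argument below applies to both versions without change.

We say that $j\ge1$ is a \emph{hit} if $W_j<n+1$ and a \emph{miss} otherwise. By~\eqref{eq:core}, element $0$ is in the core if and only if there is a hit. An element $i\ge1$ is in the core if and only if all other weights exceed $i$.

For an order $\pi$ of $\{1,\dots,n\}$, let $S_i$ be the set of elements that precede $i$, and define
\[
\omega(\pi)=\sum_{i=1}^n\ \prod_{j\in S_i}(1-h_j)\cdot\Bigl(1-(1-\alpha)\prod_{j<i,\ j\notin S_i}(1-p_{ji})\Bigr),
\]
where $j$ ranges over positive indices. The $i$-th term is the probability that all of $S_i$ miss and $i\notin\core$. It is at most $\alpha+\sigma$, so $\omega(\pi)\le n(\alpha+\sigma)\le5/16$.

A miss has only one possible value. A deterministic policy thus follows a fixed sequence of queries for as long as it sees only misses. The structure in the next lemma is close to that observed in~\cite{ChaplickHLT21}.

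\begin{lemma}\label{lem:orders}
If this sequence reaches element $0$, the waste is at least $15/16$. Otherwise the sequence is an order $\pi$ of $\{1,\dots,n\}$ and the waste is at least $\omega(\pi)$. For every order $\pi$, some policy has waste exactly $\omega(\pi)$.
\end{lemma}
\begin{proof}
In the first case, element $0$ is queried and lies outside the core whenever all other elements miss. This has probability at least $1-\sigma\ge15/16$.

In the second case, note that a state with only misses is infeasible as long as $0$ and some other element are unqueried. The sequence therefore contains all of $1,\dots,n$. Element $i$ is queried whenever all of $S_i$ miss, so the waste is at least $\omega(\pi)$.

To attain this value, follow $\pi$ until the first hit. If there is none, $\{0\}$ is certified. Otherwise query $0$, which is in the core. Then repeatedly take the unqueried element $i$ of smallest index, and query it if all revealed weights exceed $i$. Such an element is in the core, because the other unqueried elements have lower limits above $i$. When the process ends, an element of smallest revealed weight is certified.
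\end{proof}

\begin{lemma}\label{lem:linear}
There is a number $\kappa$, computable in polynomial time, such that $|\omega(\pi)-\kappa-\lambda\back(\pi)|\le\lambda/4$ for every order $\pi$.
\end{lemma}
\begin{proof}
For numbers $y_k\in[0,1]$ with sum $s$ we have $0\le\prod_k(1-y_k)-(1-s)\le s^2/2$. The $i$-th term of $\omega(\pi)$ has the form $P_1-(1-\alpha)P_2$, where $P_1$ and $P_2$ are such products with $s\le\sigma$. It therefore differs by at most $\sigma^2/2$ from
\[
\alpha-\alpha\sum_{j\in S_i}h_j+(1-\alpha)\sum_{j<i,\ j\notin S_i}p_{ji}.
\]
The total error is at most $n\sigma^2/2\le32n^7\lambda^2=\lambda/4$.

Sum the displayed expression over $i$ and collect the terms of a pair $j<i$. The pair contributes $-\alpha h_j$ if $j$ precedes $i$, and $(1-\alpha)p_{ji}-\alpha h_i$ if $i$ precedes $j$. Since $\alpha(h_i-h_j)=2\lambda(i-j)$, the second contribution exceeds the first by exactly $\lambda x_{ji}$. So a pair joined by an arc contributes $\lambda$ more when the arc points backward than when it points forward. Any other pair contributes the same amount in both orders.
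\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:orders}, $\OPT=\E|\core|+\min_\pi\omega(\pi)$. The first term can be computed from~\eqref{eq:core}. Lemma~\ref{lem:linear} then recovers $\min_\pi\back(\pi)$ from $\OPT$ by rounding. All numbers in the instance are ratios of polynomially bounded integers, so the hardness is strong.

Now let $\eps=\lambda/(4(n+1))$. As $\OPT\le n+1$, a policy of expected cost at most $(1+\eps)\OPT$ has waste at most $\min_\pi\omega(\pi)+\lambda/4$. Run it and answer every query with a miss. By Lemma~\ref{lem:orders} it produces an order. By Lemma~\ref{lem:linear}, an order that does not minimize $\back$ has $\omega$ at least $\lambda/2$ above the minimum. The order produced is therefore optimal.
\end{proof}

By Theorem~\ref{thm:summary}, $\OPT$ depends only on the probabilities of the cells. In the first version of the instance we may thus spread each value uniformly over its cell, so computing $\OPT$ is also hard for continuous distributions.

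\section{Near-optimal policies}\label{sec:scheme}

\begin{theorem}\label{thm:main}
Fix integers $r,t\ge1$ and $\eps>0$. For instances whose matroid has rank at most $r$ and at most $t$ classes, a policy of expected cost at most $(1+\eps)\OPT$ can be implemented in deterministic polynomial time.
\end{theorem}

Theorem~\ref{thm:summary} is useful when there are few labels, and in general there are many. We first show that a policy with a given budget needs only a constant number of them. Next we show that such a policy needs only a constant number of rounds of queries. Finally we combine the policies for different budgets.

\subsection{Coarse instances}

\begin{lemma}\label{lem:coarse}
Given $b,\gamma>0$, we can compute in polynomial time new limits $\hat L_e\le L_e$ and $\hat U_e\ge U_e$, each equal to one of the original limits, such that:
\begin{romanenumerate}
\item the new limits take at most $t(3b/\gamma+4r+5)+1$ distinct values, and
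\item for every feasible state with $c(Q)\le b$ there is a set $Q^+$ with $c(Q^+)\le(r+t)\gamma$ such that, whatever its weights, querying $Q^+$ gives a state that is feasible for the new limits.
\end{romanenumerate}
\end{lemma}

We call the instance with the new limits \emph{coarse}. A state that is feasible for the coarse instance is also feasible for the original one.

\begin{proof}
Call $e$ \emph{expensive} if $c_e>\gamma$, and let $\min\{c_e,\gamma\}$ be its \emph{truncated cost}. We treat each class separately, with its elements sorted by nondecreasing $L_e$. The \emph{head} of the class is the shortest prefix of truncated cost greater than $b+r\gamma$, or the whole class if there is no such prefix. The rest is the \emph{tail}. The head has truncated cost at most $b+(r+1)\gamma$.

Cut the head into \emph{chunks} from left to right. If the next element is expensive, it forms a chunk alone. Otherwise the next chunk is the longest run of cost at most $\gamma$. Two consecutive chunks have truncated cost at least $\gamma$, so there are at most $2(b/\gamma+r+1)+1$ of them. The tail is one further chunk. Let $\hat L_e$ be the smallest lower limit in the chunk of $e$.

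The \emph{special} elements of the class are the expensive elements of its head and its $r$ elements of smallest upper limit, or all of its elements if it has fewer than $r$. There are at most $b/\gamma+2r+1$ of them. Put $\hat U_e=U_e$ for special elements and $\hat U_e=\max_{f\in E}U_f$ for the others. This gives~(i).

For (ii), let $T$ be a certified basis. The set $Q\cup T$ has truncated cost at most $b+r\gamma$. Hence a class with a nonempty tail has an element of its head outside $Q\cup T$.

We claim that $T$ can be chosen so that each of its unqueried elements in a tail is special. Suppose that $g\in T\setminus Q$ lies in a tail and is not special. Since $|T-g|<r$, its class has a special element $g'\notin T$ with $U_{g'}\le U_g$. The class also has a head element $f\notin Q\cup T$, and $L_f\le L_g$. Exchanging $g$ and $g'$ is an automorphism that maps $T$ to $T'=T-g+g'$. So every exchange pair $(h',y')$ of $T'$ is the image of an exchange pair $(h,y)$ of $T$, and $U^Q_{h'}\le U^Q_h$.

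If $y\ne g'$, then $y'=y$ and $U^Q_{h'}\le L^Q_{y'}+\delta$. If $y=g'$, then $y'=g$. In this case $(h,f)$ is also an exchange pair of $T$, because $f$ and $g'$ lie in the same class and outside $T$. Therefore $U^Q_{h'}\le L_f+\delta\le L_g+\delta$. Thus $T'$ is certified. It has fewer non-special elements than $T$, and the claim follows by repetition.

For each class $C$ not contained in $Q\cup T$, let $f_C$ be its first element outside $Q\cup T$. This element lies in the head. Let $Q^+$ consist of the elements of $T$ that are not expensive, together with the chunk of each $f_C$ that is not expensive. Then $c(Q^+)\le r\gamma+t\gamma$.

We check that $T$ is certified for the new limits once $Q^+$ has been queried. Let $(g,y)$ be an exchange pair. The element $g$ is now queried or special, so its current upper limit is at most $U^Q_g$. If $y$ is now queried, then $U^Q_g\le L^Q_y+\delta\le W_y+\delta$. Otherwise let $C$ be the class of $y$. Either $y=f_C$ and it forms a chunk alone, or $y$ lies in a later chunk than $f_C$. In both cases $\hat L_y\ge L_{f_C}$. Since $(g,f_C)$ is an exchange pair, $U^Q_g\le L_{f_C}+\delta\le\hat L_y+\delta$.
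\end{proof}

\subsection{Policies with few rounds}

Assume that $\eps\le1$, and let $N=\lceil1/\eps\rceil$ and $H=2^N$. From now on, a \emph{constant} is a number that depends only on $r$, $t$ and $\eps$. Let the random variable $C^*$ be the cost of a fixed optimal policy.

Fix a \emph{scale} $a>0$, put $b=Ha$, and apply Lemma~\ref{lem:coarse} with $\gamma=a/(3(r+t))$. Labels and summaries now refer to this coarse instance. Their number is constant, because $b/\gamma$ is constant.

A \emph{partial policy} is allowed to stop in any state. It \emph{fails} if that state is infeasible for the coarse instance. Writing $C(\pi)$ for the cost of a partial policy $\pi$, we define its \emph{scores} and our target by
\begin{align*}
J_x(\pi)&=\E\bigl[(C(\pi)-x)^+\bigr]+2b\Pr[\pi\text{ fails}],\\
\Phi(a)&=\E\bigl[(\min\{C^*,b\}-a)^+\bigr]+2b\Pr[C^*>b].
\end{align*}

\begin{definition}[Plans]
Consider the rooted tree whose leaves all have depth $D$ and in which the children of each internal node are indexed by the summaries. A \emph{plan of depth $D$} assigns a \emph{batch} $S_v\subseteq E$, possibly empty, to each internal node $v$, so that the batches on each root-leaf path are disjoint. It defines a partial policy: start at the root, query the current batch, and move to the child indexed by the summary of that batch.
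\end{definition}

\begin{lemma}\label{lem:rounds}
For some constant $D$, there is a plan $\pi^\circ$ of depth $D$ that costs at most $3b$ on every path and satisfies $J_{5a/3}(\pi^\circ)\le\Phi(a)$.
\end{lemma}
\begin{proof}
Let $\pi_1$ follow the optimal policy, but stop before any query that would bring the cost above $b$. If it reaches a feasible state, it also queries the set $Q^+$ of Lemma~\ref{lem:coarse}. Then $C(\pi_1)\le\min\{C^*,b\}+a/3\le2b$, and $\pi_1$ fails only if $C^*>b$. Hence $J_{4a/3}(\pi_1)\le\Phi(a)$.

Let $s$ denote the summary of the queried set $Q$. By Theorem~\ref{thm:summary}, the pair $(Q,s)$ determines whether stopping is a failure. By independence, it also determines the distribution of the next pair after any query. We can therefore minimize $J_{4a/3}$, over all partial policies that never pay more than $2b$, by backward induction on these pairs. This gives a minimizer $\pi_2$ whose action is a function of $(Q,s)$. Each change of $s$ increases a truncated count, so $s$ changes at most $\Delta$ times in any run, for a constant $\Delta$. Put $\beta=a/(3\Delta)$.

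We now simulate $\pi_2$ in rounds. Suppose that the simulation is at $(Q,s)$, and let $e_1,e_2,\dots$ be the queries that $\pi_2$ would make if $s$ never changed again. If there are none, we stop. Otherwise the batch of this round is $\{e_1\}$ if $c_{e_1}>\beta$, and the longest prefix of cost at most $\beta$ if not. We query those elements of the batch whose weights we do not yet know. We then advance the simulation until $s$ changes or the batch is exhausted. Call the resulting partial policy $\pi_3$.

A batch contains an element that is not simulated in its round only if $s$ changes in that round and the batch costs at most $\beta$. Thus $C(\pi_3)\le C(\pi_2)+\Delta\beta=C(\pi_2)+a/3\le 3b$. Since $\pi_3$ queries everything that $\pi_2$ queries, it fails only if $\pi_2$ does. It follows that $J_{5a/3}(\pi_3)\le J_{4a/3}(\pi_2)\le\Phi(a)$.

At most $\Delta$ rounds change $s$. In any other round the whole batch is simulated. Unless it is the last round, this batch and the next simulated element together cost more than $\beta$. Each simulated element occurs in at most two of these sums, and $C(\pi_2)\le2b$. So the number of rounds is at most $D=\Delta+4b/\beta+1=\Delta+12H\Delta+1$.

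Finally, minimize $J_{5a/3}$ over all partial policies that query $D$ successive batches and never pay more than $3b$. Backward induction gives a minimizer whose next batch depends only on the round and on $(Q,s)$. These are determined by the summaries of the earlier batches, so the minimizer is a plan. We give empty batches to the nodes that it never reaches.
\end{proof}

The following lemma is proved in Section~\ref{sec:impl}.

\begin{lemma}\label{lem:dp}
We can compute in polynomial time a plan $\pi$ of depth $D$ with $J_{2a}(\pi)\le(1+\eps)\Phi(a)$, together with its score.
\end{lemma}

\subsection{Combining the scales}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first query all elements of cost zero, and stop if the state is feasible. This is optimal if $\OPT=0$. Otherwise, let $\mu$ be the smallest positive cost times the product, over all $e$, of the smallest positive probability that $W_e$ lies in a cell of the original instance. The first step ends in an infeasible state with positive probability. By Theorem~\ref{thm:summary} this event depends only on the cells of the weights, and when it occurs every policy pays a positive cost. Hence $\mu\le\OPT$.

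Fix a \emph{shift} $i\in\{0,\dots,N-1\}$. Put $a_j=\eps\mu\,2^{-i}H^j$, and let $m$ be the least index $j\ge0$ with $a_j\ge c(E)$. Then $m$ is polynomial in the input size. For $0\le j<m$, let $\pi_j$ be the plan of Lemma~\ref{lem:dp} at scale $a_j$, for which $b=a_{j+1}$.

We run $\pi_0,\pi_1,\dots$ in turn, each from its root. If a plan asks for a weight that we already know, we reuse it at no cost. We stop after the first plan that does not fail. If all of them fail, we query all remaining elements. The final state is feasible, and a certified basis can be found by trying all sets of at most $r$ elements.

Let $C_j$ be the cost of $\pi_j$ when it is run alone, and let $F_j$ be the event that it fails. Let $F_{-1}$ be the sure event. We run $\pi_j$ only if $F_{j-1}$ occurs, and
\[
\ind[F_{j-1}]\,C_j\le2a_j\ind[F_{j-1}]+(C_j-2a_j)^+ .
\]
The last step costs at most $a_m\ind[F_{m-1}]$. Taking expectations, our cost is at most
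\begin{equation}\label{eq:total}
2a_0+\sum_{j<m}\Bigl(\E\bigl[(C_j-2a_j)^+\bigr]+2a_{j+1}\Pr[F_j]\Bigr)
=2a_0+\sum_{j<m}J_{2a_j}(\pi_j).
\end{equation}
By Lemma~\ref{lem:dp}, this is at most $2\eps\OPT+(1+\eps)\sum_{j<m}\Phi(a_j)$.

It remains to bound the two parts of $\Phi$. The number $(\min\{C^*,a_{j+1}\}-a_j)^+$ is the length of $[0,C^*]\cap[a_j,a_{j+1}]$. The first parts therefore add up to at most $\E[C^*]=\OPT$.

For the second parts, note that as $i$ and $j$ vary, the numbers $a_{j+1}$ are distinct terms of a geometric sequence of ratio $2$. Those below $C^*$ add up to at most $2C^*$. Averaging over the $N$ shifts, some shift satisfies
\[
\sum_{j<m}2a_{j+1}\Pr[C^*>a_{j+1}]\le\frac{4\,\OPT}{N}\le4\eps\OPT .
\]
For that shift, \eqref{eq:total} is at most $(2\eps+(1+\eps)(1+4\eps))\OPT\le(1+11\eps)\OPT$. We evaluate~\eqref{eq:total} for every shift and use the best one. Replacing $\eps$ by $\eps/11$ completes the proof.
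\end{proof}

We now turn to two special cases.

\paragraph*{The smallest elements of a list}
\begin{corollary}
Each of the following problems has a polynomial time approximation scheme, for arbitrary costs and tolerance: identifying an approximate minimizer, determining the approximate minimum value in the sense of~\cite{AlThaniN25}, and identifying the $k$ smallest elements for fixed $k$.
\end{corollary}
\begin{proof}
The first and third problems are those of a uniform matroid, which has one class.

In the second problem, let $R=\min_eU_e$, and let $w$ be the minimum of $R$ and the revealed weights. A policy may stop exactly when $w\le L_f+\delta$ for all unqueried $f$ \cite{AlThaniN25}. Add an element whose weight and limits equal $R$, and raise all other upper limits to at least $R+\delta+1$. In the resulting rank one instance, no unqueried original element can be certified. Its feasible states are therefore exactly the states in which this stopping rule holds.
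\end{proof}

\paragraph*{Minimum spanning trees}
\begin{corollary}
Fix $r$. The spanning tree problem has a polynomial time approximation scheme on multigraphs in which every block has at most $r+1$ vertices or cycle rank at most $r$. It is strongly NP-hard already on a single cycle.
\end{corollary}
\begin{proof}
The two edges of an exchange pair lie in the same block, so a state is feasible if and only if it is feasible on each block. A policy for the whole graph induces a randomized policy on each block, with the other weights as its random seed. Hence $\OPT$ is the sum of the optima of the blocks. Graphic and cographic matroids are binary, so Theorem~\ref{thm:main} applies to each block with $t=2^r$, after using Remark~\ref{rem:dual} if necessary. The matroid of a cycle is dual to the uniform matroid of rank one, so the hardness follows from Theorem~\ref{thm:hard}.
\end{proof}

Some restriction on the graph is necessary, at least for positive tolerance.

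\begin{proposition}
Unless $\mathrm P=\mathrm{NP}$, the spanning tree problem with $\delta=1$ has no polynomial time approximation scheme on general multigraphs.
\end{proposition}
\begin{proof}
The Steiner tree problem has no such scheme unless $\mathrm P=\mathrm{NP}$, since it is MAX SNP-hard~\cite{BernP89}. Take a connected graph with edge lengths and terminals. Give each edge the limits $\frac12$ and $\frac32$, the weight $1$, and its length as query cost. Add a \emph{demand} edge from one terminal to each other terminal, with limits $0$ and $5$ and weight $4$. Let each demand cost more than all original edges together. We show that a set $Q$ of original edges is feasible if and only if it connects the terminals.

If it does, extend a spanning forest of $Q$ to a spanning tree $T$ of the original graph, and consider an exchange pair $(g,f)$. If $f$ is an original edge, then $U^Q_g\le\frac32\le L^Q_f+1$. If $f$ is a demand, then $g\in Q$ and $U^Q_g=1=L_f+1$. So $T$ is certified.

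Conversely, let $T$ be certified. It contains no demand, since a demand in $T$ would form a violating exchange pair with some original edge. Each edge $g$ on the path of $T$ between the ends of a demand satisfies $U^Q_g\le1$, so it belongs to $Q$.

The weights are deterministic, and querying a demand costs more than any Steiner tree. Hence $\OPT$ is the length of a shortest Steiner tree, and every policy yields a Steiner tree no longer than its cost.
\end{proof}

We do not know whether general graphs admit an approximation scheme when $\delta=0$.

\section{Algorithmic implementation: finding a plan}\label{sec:impl}

The tree underlying a plan has constant size. A plan is specified by choosing, for each element, the set of internal nodes whose batches contain it. The only constraint is that no two of these nodes lie on the same root-leaf path. There is thus a constant number of choices for each element, and we make them one element at a time.

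Let $E=\{e_1,\dots,e_n\}$. A \emph{$j$-plan} makes these choices for $e_1,\dots,e_j$. Its \emph{profile} has two parts.
\begin{romanenumerate}
\item The \emph{numerical part} lists, for each internal node $v$, the cost $c(S_v)$ and the probability of each summary of $S_v$ after it is queried.
\item The \emph{discrete part} lists, for each leaf, the summary of those elements among $e_1,\dots,e_j$ that are in no batch on the path to that leaf. These elements carry their unqueried labels.
\end{romanenumerate}

Let $\eta=\min\{\eps/(2D),1/(9H)\}$ and $\rho=1+\eta/(2n)$. Then $\rho^n\le1+\eta$ and $(1+\eta)^D\le1+\eps$. Two $j$-plans are \emph{similar} if their discrete parts agree and, in each numerical coordinate, both values are zero or both lie in one interval $[\rho^k,\rho^{k+1})$ with $k\in\mathbb Z$.

\begin{algorithm}[H]
\caption{\texttt{Plan for one scale}}\label{alg:plan}
\begin{algorithmic}[1]
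\Statex \textbf{Input:} The coarse instance at scale $a$.
\Statex \textbf{Output:} A plan of depth $D$.
\State $\mathcal P_0\gets\{\text{the plan whose batches are all empty}\}$;
\For{$j=1,\dots,n$}
\State Extend each member of $\mathcal P_{j-1}$ by every possible choice for $e_j$;
\State Let $\mathcal P_j$ contain one of these extensions from each similarity class;
\EndFor
\State \Return a plan of $\mathcal P_n$ with the smallest score $J_{2a}$;
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
Adding $e_j$ to $S_v$ increases $c(S_v)$ by $c_{e_j}$. By independence, it changes the distribution of the summary of $S_v$ by a linear map whose coefficients are sums of probabilities of labels of $e_j$. These coefficients are nonnegative. The new discrete part depends only on the old one and on the choice for $e_j$. Profiles can therefore be maintained exactly, with numbers of polynomial length.

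A nonzero cost in a profile lies between the smallest positive cost and $c(E)$. A nonzero probability is at least a product of at most $n$ positive input probabilities. Each of the constantly many numerical coordinates thus meets polynomially many intervals $[\rho^k,\rho^{k+1})$. Hence each $\mathcal P_j$ has polynomial size.

The profile of a complete plan determines its score. The batches on a path are disjoint, so the probability of reaching a leaf is the product of $D$ numerical coordinates. The cost at the leaf is the sum of $D$ others. The indices along the path and the discrete part determine the summary of the final state. By Theorem~\ref{thm:summary} and Remark~\ref{rem:test}, this summary tells us whether the plan fails there. Algorithm~\ref{alg:plan} therefore runs in polynomial time.

Let $\pi^\circ$ be the plan of Lemma~\ref{lem:rounds}. We claim that $\mathcal P_j$ contains a $j$-plan with the same discrete part as the restriction of $\pi^\circ$ to $e_1,\dots,e_j$, and with each numerical coordinate at most $\rho^j$ times as large. This is clear for $j=0$. For the inductive step, extend the $(j-1)$-plan by the choice that $\pi^\circ$ makes for $e_j$. The updates have nonnegative coefficients, so they preserve the factor $\rho^{j-1}$. Passing to a similar plan loses at most one more factor $\rho$.

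Let $\pi\in\mathcal P_n$ be the plan given by the claim. It reaches each leaf with probability at most $(1+\eta)^D\le1+\eps$ times that of $\pi^\circ$. Its cost at that leaf exceeds the cost of $\pi^\circ$ by at most $3b\eta\le a/3$. At each leaf that $\pi$ reaches with positive probability, the two plans have the same final summary, so both fail or neither does. Summing over the leaves,
\[
J_{2a}(\pi)\le(1+\eps)\,J_{5a/3}(\pi^\circ)\le(1+\eps)\,\Phi(a).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlThaniN25} H.~Al-Thani and V.~Nagarajan. Identifying approximate minimizers under stochastic uncertainty. arXiv:2504.17019, 2025.

\bibitem{Bampis​DELMS21placeholder}\relax

\bibitem{BampisDELMS21} E.~Bampis, C.~D\"urr, T.~Erlebach, M.~S. de~Lima, N.~Megow, and J.~Schl\"oter. Orienting (hyper)graphs under explorable stochastic uncertainty. In \emph{ESA}, 2021. arXiv:2107.00572.

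\bibitem{BernP89} M.~Bern and P.~Plassmann. The Steiner problem with edge lengths 1 and 2. \emph{Information Processing Letters}, 32(4), 1989.

\bibitem{BhalgatGK11} A.~Bhalgat, A.~Goel, and S.~Khanna. Improved approximation results for stochastic knapsack problems. In \emph{SODA}, 2011.

\bibitem{ChaplickHLT21} S.~Chaplick, M.~M. Halld\'orsson, M.~S. de~Lima, and T.~Tonoyan. Query minimization under stochastic uncertainty. \emph{Theoretical Computer Science}, 895, 2021. arXiv:2010.03517.

\bibitem{ChenGL16} L.~Chen, A.~Gupta, and J.~Li. Pure exploration of multi-armed bandit under matroid constraints. In \emph{COLT}, 2016.

\bibitem{DiwanHKS26} H.~Diwan, L.~Hellerstein, S.~Khanna, and J.~Song. Stochastic minimum spanning tree identification with binary weights. arXiv:2610.40844, 2026.

\bibitem{DiwanHMS26} H.~Diwan, L.~Hellerstein, N.~Megow, and J.~Schl\"oter. Optimal verification of a minimum-weight basis in an uncertainty matroid. In \emph{STACS}, 2026. arXiv:2512.17116.

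\bibitem{ErlebachHK16} T.~Erlebach, M.~Hoffmann, and F.~Kammer. Query-competitive algorithms for cheapest set problems under uncertainty. \emph{Theoretical Computer Science}, 613, 2016.

\bibitem{ErlebachHKMR08} T.~Erlebach, M.~Hoffmann, D.~Krizanc, M.~Mihal\'ak, and R.~Raman. Computing minimum spanning trees with uncertainty. In \emph{STACS}, 2008.

\bibitem{FuLX18} H.~Fu, J.~Li, and P.~Xu. A PTAS for a class of stochastic dynamic programs. In \emph{ICALP}, 2018.

\bibitem{IbarraK75} O.~H. Ibarra and C.~E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. \emph{Journal of the ACM}, 22(4), 1975.

\bibitem{Kahan91} S.~Kahan. A model for data in motion. In \emph{STOC}, 1991.

\bibitem{Karp72} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}. Plenum, 1972.

\bibitem{MegowMS17} N.~Megow, J.~Mei{\ss}ner, and M.~Skutella. Randomization helps computing a minimum spanning tree under uncertainty. \emph{SIAM Journal on Computing}, 46(4), 2017.

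\bibitem{MerinoS19} A.~I. Merino and J.~A. Soto. The minimum cost query problem on matroids with uncertainty areas. In \emph{ICALP}, 2019. arXiv:1904.11668.

\bibitem{NielsenRS25} M.~A. Nielsen, L.~Rohwedder, and K.~Schewior. Non-adaptive evaluation of $k$-of-$n$ functions: tight gap and a unit-cost PTAS. In \emph{APPROX}, 2025.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.

\bibitem{Sitters14} R.~Sitters. Polynomial time approximation schemes for the traveling repairman and other minimum latency problems. In \emph{SODA}, 2014.

\bibitem{Woeginger00} G.~J. Woeginger. When does a dynamic programming formulation guarantee the existence of a fully polynomial time approximation scheme (FPTAS)? \emph{INFORMS Journal on Computing}, 12(1), 2000.

\end{thebibliography}
\end{document}
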